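\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title{Parabolic power concavity without auxiliary hypotheses\\ and below the parabolic scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive solutions of $\partial_tu=\Delta u+f(x,t,u,\nabla u)$ in a bounded convex domain, with zero initial and boundary values. We show that the structure condition of Ishige and Salani on $f\ge0$ implies by itself that $u^p$ is concave in $(x,t^\alpha)$. No comparison principle, monotonicity or boundary growth has to be assumed, and the range $1/2\le\alpha\le1$ is optimal. For a $q$-concave source $f=f(x)$ we prove that $u^{1/3}$ is concave in $(x,t^\alpha)$ whenever $q\ge1$ and $\alpha\ge(3q+1)/(9q-1)$. This goes below $\alpha=1/2$ for every $q>1$. For $q=1$ the value $1/2$ cannot be lowered, and for every $q<1$ even the convexity of the spatial superlevel sets can fail.
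\end{abstract}

\section{Introduction}
Let $\Omega$ be a bounded convex domain in $\R^n$ and $D:=\Omega\times(0,\infty)$. Consider the problem
\begin{equation}\label{P}
\partial_tu=\Delta u+f(x,t,u,\nabla u)\quad\mbox{in }D,\qquad u=0\quad\mbox{on }\partial D,
\end{equation}
where $\partial D$ includes $\overline\Omega\times\{0\}$. Solutions are understood in $C^{2,1}(D)\cap C(\overline D)$. Our subject is the concavity of $u$ in space and time jointly. For example, when $f=1$ it is known that $u(x,\tau^2)^{1/2}$ is concave in $(x,\tau)$, and we shall prove that $u(x,\tau^3)^{1/3}$ is concave as well.

A positive function $v$ on a convex set is \emph{$p$-concave} if $v^p$ is concave ($p>0$), $\log v$ is concave ($p=0$), or $v^p$ is convex ($p<0$). It is $\infty$-concave if it is constant, and $(-\infty)$-concave, or \emph{quasi-concave}, if its superlevel sets are convex. The following notion comes from \cite{IS1}.

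\begin{definition}
Let $\alpha>0$. A positive function $u$ in $D$ is $\alpha$-parabolically $p$-concave if $(x,\tau)\mapsto u(x,\tau^{1/\alpha})$ is $p$-concave in $D$.
\end{definition}

Power concavity for elliptic problems was developed by Makar-Limanov \cite{ML}, Korevaar \cite{Ko}, Borell \cite{B1} and Kennington \cite{K}. In particular, if $f=f(x)$ is $q$-concave with $q\ge1$, then the solution of the Dirichlet problem for $-\Delta u=f$ is $q/(1+2q)$-concave \cite{K}. Following work of Borell \cite{B2} on heat conduction, Ishige and Salani \cite{IS1} found a space-time version. Their structure condition is:
\begin{itemize}
\item[(A)] for each $\theta\in\R^n$, the function
$$g_\theta(x,\tau,v):=v^{3-1/p}f(x,\tau^{1/\alpha},v^{1/p},v^{1/p-1}\theta)$$
is concave in $D\times(0,\infty)$.
\end{itemize}
Their main theorem \cite[Theorem 3.1]{IS1} concerns $f\ge0$, $0<p<1$ and $1/2\le\alpha\le1$. It states that $u$ is $\alpha$-parabolically $p$-concave under (A) and three more hypotheses:
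\begin{itemize}
\item[(H1)] $\partial_tu\ge0$ in $D$;
\item[(H2)] $\rho^{-1}u(x+\rho\nu,\rho^{1/\alpha})^p\to\infty$ as $\rho\to0+$, for all $x\in\overline\Omega$ and $y\in\Omega$, where $\nu$ is the unit vector from $x$ to $y$ ($\nu=0$ if $x=y$);
\item[(H3)] the equation obeys a comparison principle for viscosity subsolutions.
\end{itemize}
The theorem was extended to Minkowski combinations of domains in \cite{IS2}, and to viscosity solutions of fully nonlinear equations by Ishige, Liu and Salani \cite{ILS}. Hypotheses of these three kinds remain in \cite{ILS}, where it is noted that (H1) and (H2) can often be arranged by perturbing the equation. Gallo, Moraschi and Squassina \cite{GMS} replaced the hypotheses on $u$ by additional conditions on the nonlinearity, in domains with the interior sphere property. To our knowledge, all the space-time power concavity results for \eqref{P} require $\alpha\ge1/2$.

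Our first result says that (A) is enough, and determines the range of $\alpha$. A version for sign-changing $f$ is given in Section~3.

\begin{theorem}\label{T1}
Let $p>0$ and $1/2\le\alpha\le1$. Let $f\ge0$ be continuous in $D\times(0,\infty)\times\R^n$ and satisfy {\rm(A)}. Then \eqref{P} has at most one positive solution, and this solution is nondecreasing in $t$ and $\alpha$-parabolically $p$-concave.

For every $\alpha\in(0,\infty)\setminus[1/2,1]$ the concavity assertion is false, already for $n=3$ and $p=1/3$.
\end{theorem}

Positivity cannot be omitted: for $f=\sqrt u$ one may delay a solution by any length of time. Theorem~\ref{T1} does not exclude smaller values of $\alpha$ for particular equations. The basic case is
\begin{equation}\label{Pf}
\partial_tu=\Delta u+f(x)\quad\mbox{in }D,\qquad u=0\quad\mbox{on }\partial D.
\end{equation}
If $f$ is $q$-concave with $q\ge1$, then $u$ is $\alpha$-parabolically $q/(1+2q)$-concave for $\alpha\ge1/2$ by \cite[Theorem 1.2]{IS1}. We show that the restriction $q\ge1$ is necessary, and that the restriction $\alpha\ge1/2$ is necessary for parabolic power concavity exactly when $q=1$. Put
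$$\alpha_q:=\frac{3q+1}{9q-1}\quad(1\le q<\infty),\qquad\alpha_\infty:=\frac13.$$
Thus $\alpha_1=1/2$, and $\alpha_q<1/2$ for $q>1$. We write $u(\cdot,\infty)$ for the stationary solution.

\begin{theorem}\label{T2}
Let $u$ solve \eqref{Pf}, where $f$ is positive and $q$-concave in $\Omega$.
\begin{itemize}
\item[{\rm(i)}] If $1\le q\le\infty$, then $u$ is $\alpha$-parabolically $(1/3)$-concave for all $\alpha\ge\alpha_q$.
\item[{\rm(ii)}] If $f$ is constant, then $u$ is $\alpha$-parabolically $\min\{\alpha,1/2\}$-concave for all $\alpha\ge1/3$.
\item[{\rm(iii)}] Given $1\le q<\infty$ and $0<\alpha<1/(2q)$, one can choose $\Omega\subset\R^3$ and $f$ so that $u$ is not $\alpha$-parabolically quasi-concave.
\item[{\rm(iv)}] Given $0<q<1$ and $0<t\le\infty$, one can choose $\Omega\subset\R^3$ and $f$ so that $u(\cdot,t)$ is not quasi-concave.
\end{itemize}
\end{theorem}

\begin{corollary}\label{C1}
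Call $(\alpha,p)$ admissible for a class of sources if the solution of \eqref{Pf} is $\alpha$-parabolically $p$-concave for all $n$, all $\Omega$ and all $f$ in the class.
\begin{itemize}
\item[{\rm(i)}] For positive concave sources, $(\alpha,p)$ is admissible if and only if $\alpha\ge1/2$ and $p\le1/3$.
\item[{\rm(ii)}] For positive constant sources and $\alpha\ge1/3$, $(\alpha,p)$ is admissible if and only if $p\le\min\{\alpha,1/2\}$.
\end{itemize}
\end{corollary}

For $1<q\le\infty$ we do not determine the least admissible $\alpha$. Theorem~\ref{T2} places it between $1/(2q)$ and $\alpha_q$. In particular, we leave open whether assertion (ii) holds for $0<\alpha<1/3$. As for (iv) with $t=\infty$, counterexamples to several extensions of the elliptic theorem are collected in Kennington's thesis \cite[Chapter 7]{K0}, and we do not claim priority for the stationary case. For the fractional Laplacian, log-concavity is shown to fail for small $q$ in \cite{LSZ}.

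We work with concave envelopes, as in \cite{ALL,BS,CS,IS1}, and our test functions are those of \cite{IS1}. They move each contact point at a speed proportional to the value of $u^p$ there. A contact point on $\partial D$ therefore does not move, and this is why (H2) is not needed. To get below $\alpha=1/2$ we treat the dilation factor of $\Omega$ as an additional variable, in the spirit of the Brunn--Minkowski type results of \cite{B1,IS2}. Scaling then gives a linear relation between the contact points, and convexity of the term containing $\partial_tu$ is needed only along certain lines.

Section~2 contains preliminary material. The main theorem is proved in Section~3, and Theorem~\ref{T2}~(i), (ii) in Section~4. In Section~5 we find the optimal exponent for $f=a(x)t^\gamma u^r$ with any $\gamma\ge0$, and we construct the counterexamples.

\section{Preliminaries}
We use the following elementary facts.
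\begin{itemize}
\item[(a)] $p$-concavity implies $p'$-concavity for $p'\le p$. For functions nondecreasing in $t$, $\alpha$-parabolic $p$-concavity implies $\alpha'$-parabolic $p$-concavity for $\alpha'\ge\alpha$.
\item[(b)] Concavity and quasi-concavity are preserved by pointwise limits.
\item[(c)] If $v_1,v_2$ are positive and concave, $k_1,k_2\ge0$ and $k_1+k_2\le1$, then $v_1^{k_1}v_2^{k_2}$ is concave.
\item[(d)] A nonnegative concave function on $(0,\infty)$ is nondecreasing.
\end{itemize}
The symbols $\nabla$ and $\Delta$ act on $x$ only. We denote by $S_\Omega(t)$ the Dirichlet heat semigroup, and by $C$ a positive constant which may change from line to line.

Given $\alpha>0$, we use $t$ and $\tau=t^\alpha$ interchangeably as the time variable, and write $z=(x,\tau)$. The heat operator becomes
$$\cL:=\alpha\tau^{-\beta}\partial_\tau-\Delta,\qquad\beta:=\frac1\alpha-1 .$$
A positive function $u$ solves the equation in \eqref{P} if and only if $v(x,\tau):=u(x,\tau^{1/\alpha})^p$ solves
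\begin{equation}\label{V}
v^2\cL v=G(z,v,\nabla v),\qquad G(z,v,\xi):=\Big(\frac1p-1\Big)v|\xi|^2+p\,g_{\xi/p}(z,v).
\end{equation}
We need a comparison principle only on compact subsets of $D$, where it is automatic.

\begin{lemma}\label{L:comp}
Let $G$ be continuous in $D\times(0,\infty)\times\R^n$ and concave in the variable $v$. Let $v\in C^{2,1}(D)$ be a positive solution of \eqref{V}. Let $E=\overline\omega\times[\tau_0,T]\subset D$ with $\omega$ open, and let $w$ be upper semicontinuous in $E$, with $w\le v$ on the parabolic boundary of $E$. Assume that for each $z\in E$ with $w(z)>v(z)$ there is a $C^{2,1}$ function $\varphi$ such that $\varphi\le w$ near $z$ in $E$ and
\begin{equation}\label{test}
\varphi=w,\qquad\varphi^2\cL\varphi\le G(z,\varphi,\nabla\varphi)\qquad\mbox{at }z.
\end{equation}
Then $w\le v$ in $E$.
\end{lemma}

\begin{proof}
Choose $0<m<M$ such that $m\le v\le M$, $w\le M$ and $|\nabla v|\le M$ in $E$. On $E\times[m/2,2M]\times\{|\xi|\le M\}$ the function $G$ is bounded, and concave in $v$. Hence $s\mapsto s^{-2}G(z,s,\xi)$ is Lipschitz on $[m,M]$, with a constant $\Lambda$ independent of $z\in E$ and $|\xi|\le M$.

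If the assertion fails, $e^{-(\Lambda+1)t}(w-v)$ has a positive maximum at a point $z$ outside the parabolic boundary. Then $e^{-(\Lambda+1)t}(\varphi-v)$ has a local maximum at $z$ relative to $E$. At this point $\nabla\varphi=\nabla v$ and $\cL(\varphi-v)\ge(\Lambda+1)(\varphi-v)>0$. But \eqref{V} and \eqref{test} give $\cL(\varphi-v)\le\Lambda(\varphi-v)$, a contradiction.
\end{proof}

\begin{lemma}\label{L:int}
For a positive function $u\in C^2(D)$, the set of $(\alpha,p)\in(0,\infty)^2$ such that $u$ is $\alpha$-parabolically $p$-concave is convex.
\end{lemma}

\begin{proof}
Put $w(x,s):=\log u(x,e^s)$. Along a curve on which $x$ and $e^{\alpha s}$ are affine we have $s''=-\alpha(s')^2$. Differentiating $e^{pw}$ twice along such curves, we see that $u$ is $\alpha$-parabolically $p$-concave if and only if
$$D^2w[\zeta,\zeta]+p\,(Dw\cdot\zeta)^2-\alpha\,\zeta_{n+1}^2\,\partial_sw\le0$$
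at every point and for all $\zeta\in\R^{n+1}$. The left-hand side is affine in $(\alpha,p)$.
\end{proof}

\section{Main theorem}
We replace the sign condition on $f$ by the following one:
\begin{itemize}
\item[(B)] $f$ is nondecreasing in $t$, and $\displaystyle\liminf_{v\to0+}g_\theta(z,v)\ge0$ for all $z\in D$ and $\theta\in\R^n$.
\end{itemize}
If $f\ge0$, then (A) implies (B), because $g_\theta$ is nondecreasing in $\tau$ by (d). So the next theorem contains the first part of Theorem~\ref{T1}.

\begin{theorem}\label{T:main}
Let $\Omega$ be a bounded convex domain in $\R^n$, $p>0$ and $1/2\le\alpha\le1$. Let $f$ be a real-valued continuous function in $D\times(0,\infty)\times\R^n$ satisfying {\rm(A)} and {\rm(B)}. Then \eqref{P} has at most one positive solution, and this solution is nondecreasing in $t$ and $\alpha$-parabolically $p$-concave.
\end{theorem}

In this section we assume, after a translation, that $0\in\Omega$. By (A) and (B), the function $G$ in \eqref{V} is concave in $(z,v)$ and nondecreasing in $\tau$, and $\liminf_{v\to0+}G\ge0$. Let $I$ be a nonempty finite set, let $z',z_i\in D$ and $\mu,\lambda_i,v_i>0$ for $i\in I$, and suppose $\mu+\sum_I\lambda_i=1$. Then
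\begin{equation}\label{J}
\sum_I\lambda_iG(z_i,v_i,\xi)\le G\Big(\mu z'+\sum_I\lambda_iz_i,\ \sum_I\lambda_iv_i,\ \xi\Big).
\end{equation}
Indeed, apply Jensen's inequality to the points $(z_i,v_i)$ and $(z',\delta)$, and let $\delta\to0+$.

The proof of Theorem~\ref{T:main} rests on two lemmas. The first one holds for every $\alpha>0$.

\begin{lemma}\label{L:mon}
Assume {\rm(A)} and {\rm(B)}, and let $u$ and $\tilde u$ be positive solutions of \eqref{P}. Then $\tilde u(x,t-h)\le u(x,t)$ for $x\in\Omega$ and $t>h>0$.
\end{lemma}

\begin{proof}
Fix $T>h$. Take $\lambda<1$ so close to $1$ that $t':=(t-h)/\lambda^2\le t$ for all $t\in[h,T]$. On the compact set $\lambda\overline\Omega\times[h,T]\subset D$ define
$$w(x,t):=\lambda\,\tilde u(x/\lambda,t')^p.$$
This function vanishes on the parabolic boundary. At the other points,
\begin{align*}
w^2(\partial_tw-\Delta w)&=\lambda\,G\big((x/\lambda,(t')^\alpha),w/\lambda,\nabla w\big)\\
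&\le G\big((x,(t')^\alpha),w,\nabla w\big)\le G\big((x,t^\alpha),w,\nabla w\big).
\end{align*}
Here we used \eqref{J} with $z'=(0,(t')^\alpha)$, and then the monotonicity of $G$. Lemma~\ref{L:comp} with $\varphi=w$ gives $w\le u^p$. It remains to let $\lambda\to1$.
\end{proof}

Taking $\tilde u=u$ shows that $\partial_tu\ge0$, and letting $h\to0$ gives uniqueness.

Now let $u$ be the positive solution and $v(x,\tau)=u(x,\tau^{1/\alpha})^p$. Fix $\lambda_1,\lambda_2,\epsilon>0$ with sum $1$, and put $\bar z:=(0,1)\in D$. For $z\in(1-\epsilon)\overline\Omega\times[\epsilon,\infty)$ we define
$$w(z):=\max\big\{\lambda_1v(z_1)+\lambda_2v(z_2)\,:\,z_1,z_2\in\overline D,\ \lambda_1z_1+\lambda_2z_2+\epsilon\bar z=z\big\}.$$
By compactness, the maximum is attained and $w$ is upper semicontinuous. If $z$ lies on the boundary of the domain of $w$, then $z_1,z_2\in\partial D$ by convexity, so $w(z)=0$.

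\begin{lemma}\label{L:sub}
Under the assumptions of Theorem~{\rm\ref{T:main}}, at each point $z_*$ with $w(z_*)>0$ there is a $C^{2,1}$ function $\varphi$, with $\varphi\le w$ near $z_*$, satisfying \eqref{test}.
\end{lemma}

\begin{proof}
Let $z_i=(x_i,\tau_i)$, $i=1,2$, attain the maximum at $z_*=(x_*,\tau_*)$. Put $v_*:=w(z_*)$, $v_i:=v(z_i)$ and $I:=\{i:z_i\in D\}$. Since $v=0$ on $\partial D$, the set $I$ is nonempty and $v_*=\sum_I\lambda_iv_i$. Moreover,
$$z_*=\mu z'+\sum_I\lambda_iz_i,\qquad\mu:=1-\sum_I\lambda_i\ge\epsilon,$$
where $z'\in D$, because $z'$ is a convex combination of points of $\overline D$ in which $\bar z$ has positive weight. If $I=\{1,2\}$, maximality implies that $v$ has the same first derivatives at $z_1$ and $z_2$. So in every case there are $\xi\in\R^n$ and $\vartheta\in\R$ with
$$\nabla v(z_i)=\xi,\qquad\partial_\tau v(z_i)=\vartheta\qquad(i\in I),$$
and $\vartheta\ge0$ by Lemma~\ref{L:mon}. Put $a_i:=v_i/v_*$ and
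$$\varphi(z):=\sum_I\lambda_i\,v\big(z_i+a_i(z-z_*)\big).$$
Since $\sum_I\lambda_ia_i=1$, the moved points, together with the unmoved point on $\partial D$ if there is one, are admissible in the definition of $w(z)$. Hence $\varphi\le w$ near $z_*$. At $z_*$ we have $\varphi=v_*$, $\nabla\varphi=\xi$, $\partial_\tau\varphi=\vartheta$ and $v_*^2\Delta\varphi=\sum_I\lambda_iv_i^2\Delta v(z_i)$. Equation \eqref{V} at the points $z_i$ gives
\begin{equation}\label{key}
v_*^2\cL\varphi(z_*)=\alpha\vartheta\Big[v_*^2\tau_*^{-\beta}-\sum_I\lambda_iv_i^2\tau_i^{-\beta}\Big]+\sum_I\lambda_iG(z_i,v_i,\xi).
\end{equation}
Since $0\le\beta\le1$, the Cauchy--Schwarz and Jensen inequalities yield
$$v_*^2\le\Big(\sum_I\lambda_iv_i^2\tau_i^{-\beta}\Big)\Big(\sum_I\lambda_i\tau_i^\beta\Big)\le\tau_*^\beta\sum_I\lambda_iv_i^2\tau_i^{-\beta}.$$
Thus the bracket in \eqref{key} is nonpositive. By \eqref{J}, the last sum in \eqref{key} is at most $G(z_*,v_*,\xi)$.
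\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Uniqueness and monotonicity follow from Lemma~\ref{L:mon}. For each $T>\epsilon$ the set $(1-\epsilon)\overline\Omega\times[\epsilon,T]$ is compact in $D$. By Lemmas~\ref{L:comp} and~\ref{L:sub} we have $w\le v$ there. This means that
$$\lambda_1v(z_1)+\lambda_2v(z_2)\le v(\lambda_1z_1+\lambda_2z_2+\epsilon\bar z),\qquad z_1,z_2\in\overline D.$$
Letting $\epsilon\to0$, we conclude that $v$ is concave.
\end{proof}

\section{Concavity below the parabolic scale}
In this section we prove Theorem~\ref{T2}~(i) and (ii). Let $u$ solve \eqref{Pf}, with $f$ positive and $q$-concave, $1\le q\le\infty$. Put $d:=1/q$. By (a), $f$ is concave, and hence bounded and locally Lipschitz.

\begin{lemma}\label{L:tu}
We have $0\le t\,\partial_tu\le u\le C\min\{t,1\}$ in $D$.
\end{lemma}

\begin{proof}
We have $u(t)=\int_0^tS_\Omega(r)f\,dr$, which gives $\partial_tu\ge0$ and the last inequality. If $\ell$ is affine and $\ell\ge f$ in $\Omega$, then $S_\Omega(r)f\le\ell$ by the maximum principle. As $f$ is the infimum of such functions, $S_\Omega(r)f\le f$. By the semigroup property, $S_\Omega(r)f$ is nonincreasing in $r$, and so $t\,\partial_tu\le u$.
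\end{proof}

For $q=1$, assertion (i) follows from (a) and Theorem~\ref{T:main} with $\alpha=1/2$ and $p=1/3$. So let $0\le d<1$. By (a) and (b) we may assume that $\alpha_q<\alpha<1/2$. Define $\sigma$ by
$$\beta=1+(1-d)\sigma.$$
Since $1/\alpha_q=2+3(1-d)/(3+d)$, we have
\begin{equation}\label{sigma}
0<\sigma<\frac3{3+d}\le1,\qquad d+\frac1\alpha<3.
\end{equation}
Consider the open convex cone $K:=\{(x,\rho):\rho>0,\ x\in\rho\Omega\}$. For $(x,\rho)\in K$ and $t,\tau>0$ put
$$F(x,\rho):=\rho^df(x/\rho),\qquad U(x,\rho,t):=\rho^{2+d}u(x/\rho,t/\rho^2),\qquad V(x,\rho,\tau):=U(x,\rho,\tau^{1/\alpha})^{1/3}.$$
The function $F$ is concave in $K$, since it is constant if $d=0$ and equals $[\rho f^q(x/\rho)]^d$ otherwise. For each $\rho$, the function $U(\cdot,\rho,\cdot)$ solves \eqref{Pf} in $\rho\Omega$ with source $F(\cdot,\rho)$. Therefore
\begin{equation}\label{V3}
V^2\cL V=2V|\nabla V|^2+F/3.
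\end{equation}
By Lemma~\ref{L:tu},
\begin{equation}\label{bd}
0\le3\alpha\tau\,\partial_\tau V\le V,\qquad V^3\le C\min\{\rho^d\tau^{1/\alpha},\rho^{2+d}\}.
\end{equation}
In the rest of this section we write $Z=(x,\rho,\tau)$. On the cone $\cC:=K\times(0,\infty)^2$ we define
$$W(Z,\lambda):=\lambda V(Z/\lambda).$$

\begin{lemma}\label{L:W}
The function $W$ extends continuously to $\overline\cC$, with $W=0$ on $\partial\cC$. It satisfies
\begin{equation}\label{Wl}
\partial_\lambda W(Z,\lambda)=\frac{1-d}3\,\big(V-3\alpha\sigma\tau\,\partial_\tau V\big)(Z/\lambda)\qquad\mbox{in }\cC,
\end{equation}
and $W(\zeta+\zeta')\ge W(\zeta)$ for all $\zeta,\zeta'\in\overline\cC$.
\end{lemma}

\begin{proof}
By \eqref{bd} and the boundary condition, $V$ tends to $0$ on the boundary of $K\times(0,\infty)$. Also $W^3\le C\lambda^{3-d-1/\alpha}\rho^d\tau^{1/\alpha}$, which tends to $0$ as $\lambda\to0$ by \eqref{sigma}. This proves the first assertion.

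Differentiating the identity $V(sx,s\rho,s^{2\alpha}\tau)=s^{(2+d)/3}V(x,\rho,\tau)$ at $s=1$, we get
$$V-Z\cdot DV=\frac{1-d}3\,V-(1-2\alpha)\tau\,\partial_\tau V.$$
Since $1-2\alpha=\alpha\sigma(1-d)$, this is \eqref{Wl}.

For the last assertion we may assume $\zeta\in\cC$. By \eqref{sigma}, \eqref{bd} and \eqref{Wl}, $W$ is nondecreasing in $\tau$ and in $\lambda$. Let $(x',\rho')\in\overline K$. Then $x'+\rho\Omega\subset(\rho+\rho')\Omega$, and $F(x+x',\rho+\rho')\ge F(x,\rho)$ by (d). The maximum principle in $\rho\Omega$ gives $U(x+x',\rho+\rho',t)\ge U(x,\rho,t)$. So $W$ is also nondecreasing in the directions of $\overline K$.
\end{proof}

For $\beta>1$ the function $v^2\tau^{-\beta}$ is not convex. The next lemma is the substitute.

\begin{lemma}\label{L:line}
Let $0<\tau_1<\tau_2$, and let $A(\tau)=c+b\tau$ satisfy $A(\tau_i)>0$ and $0\le b\tau_i\le\sigma A(\tau_i)$ for $i=1,2$. Then $A(\tau)^2\tau^{-\beta}$ is convex on $[\tau_1,\tau_2]$.
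\end{lemma}

\begin{proof}
By linearity, $A>0$ and $0\le b\tau/A\le\sigma$ on the whole interval. We compute
$$(A^2\tau^{-\beta})''=A^2\tau^{-\beta-2}h(b\tau/A),\qquad h(s):=2s^2-4\beta s+\beta(\beta+1).$$
Since $\sigma<1<\beta$, the function $h$ decreases on $[0,\sigma]$. Finally, by \eqref{sigma},
$$h(\sigma)=2(1-\sigma)^2+(1-d)\sigma\big[3-(3+d)\sigma\big]\ge0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}~(i)]
Put $v(x,\tau):=V(x,1,\tau)=u(x,\tau^{1/\alpha})^{1/3}$ and
$$w(x,\tau):=\max\big\{W(\zeta_1)+W(\zeta_2)\,:\,\zeta_1,\zeta_2\in\overline\cC,\ \zeta_1+\zeta_2=(x,1,\tau,1)\big\}$$
for $(x,\tau)\in\overline D$. The admissible pairs form a compact set, and $w$ is upper semicontinuous. Since $\cC+\overline\cC\subset\cC$, we have $w=0$ on $\partial D$. It suffices to show that $w\le v$. Indeed, the choice $\zeta_i=\lambda_i(x_i,1,\tau_i,1)$ with $\lambda_1+\lambda_2=1$ then shows that $v$ is concave.

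Suppose that $w>v$ somewhere. Then, for some $\epsilon,T>0$, the function $w^3-v^3-\epsilon\tau^{1/\alpha}$ has a positive maximum over $\overline\Omega\times[0,T]$, attained at a point $(x_*,\tau_*)\in D$. Let $\zeta_1,\zeta_2$ realize $v_*:=w(x_*,\tau_*)$. If $\zeta_1\in\partial\cC$, Lemma~\ref{L:W} gives
$$v_*=W(\zeta_2)\le W(\zeta_1+\zeta_2)=v(x_*,\tau_*),$$
which is impossible. The same applies to $\zeta_2$. Hence $\zeta_i=\lambda_i(Z_i,1)$ with $\lambda_i>0$ and $Z_i=(x_i,\rho_i,\tau_i)\in K\times(0,\infty)$. Writing $V_i:=V(Z_i)$, we have
$$\lambda_1+\lambda_2=1,\qquad\sum\lambda_iZ_i=(x_*,1,\tau_*),\qquad\sum\lambda_iV_i=v_*.$$
By maximality, $DW(\zeta_1)=DW(\zeta_2)$. In particular, $\xi:=\nabla V(Z_i)$ and $\vartheta:=\partial_\tau V(Z_i)\ge0$ do not depend on $i$. By \eqref{Wl}, neither does
$$c:=V_i-b\tau_i,\qquad\mbox{where }b:=3\alpha\sigma\vartheta .$$
Moreover, $0\le b\tau_i\le\sigma V_i$ by \eqref{bd}. Since $v_*=c+b\tau_*$, Lemma~\ref{L:line} gives
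\begin{equation}\label{cv}
v_*^2\tau_*^{-\beta}\le\sum\lambda_iV_i^2\tau_i^{-\beta}.
\end{equation}
(If $\tau_1=\tau_2$, then $V_1=V_2$ and \eqref{cv} is an equality.) Put $a_i:=V_i/v_*$ and
$$\varphi(x,\tau):=\sum\lambda_iV\big(x_i+a_i(x-x_*),\ \rho_i,\ \tau_i+a_i(\tau-\tau_*)\big).$$
Then $\varphi\le w$ near $(x_*,\tau_*)$, and $\varphi=v_*$, $\nabla\varphi=\xi$ at this point. We compute as in \eqref{key}, and use \eqref{V3}, \eqref{cv} and the concavity of $F$. At $(x_*,\tau_*)$ we obtain
\begin{align*}
v_*^2\cL\varphi&=\alpha\vartheta\Big[v_*^2\tau_*^{-\beta}-\sum\lambda_iV_i^2\tau_i^{-\beta}\Big]+\sum\lambda_i\Big(2V_i|\xi|^2+\frac13F(x_i,\rho_i)\Big)\\
&\le2v_*|\xi|^2+\frac13f(x_*).
\end{align*}
This says that $\cL(\varphi^3)\le f=\cL(v^3)$ at $(x_*,\tau_*)$. On the other hand, $\varphi^3-v^3-\epsilon\tau^{1/\alpha}$ has a local maximum there relative to $\{\tau\le T\}$, so $\cL(\varphi^3-v^3)\ge\epsilon$. This contradiction proves that $w\le v$.
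\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}~(ii)]
The solution is smooth in $D$. It is $\alpha$-parabolically $p$-concave for $(\alpha,p)=(1/3,1/3)$ by (i), and for $(\alpha,p)=(1/2,1/2)$ by Theorem~\ref{T:main}. Lemma~\ref{L:int} covers $1/3\le\alpha\le1/2$, and (a) covers $\alpha>1/2$.
\end{proof}

\section{Applications and optimality}
Following Kennington \cite{K}, we test optimality near a sharp corner. For $N\ge2$ and $0<\delta\le1/(2N)$ put
$$\Sigma_\delta:=\{x\in\R^2:|x_2|<\delta x_1,\ x_1<1\},\qquad B_N(x):=x_1^{N-2}(2\delta^2x_1^2-x_2^2).$$
In the wedge $\{|x_2|\le\delta x_1,\ x_1>0\}$, a direct computation gives
\begin{equation}\label{bar}
\delta^2x_1^N\le B_N\le x_1^N,\qquad-\Delta B_N\ge(2-3\delta^2N^2)x_1^{N-2}\ge x_1^{N-2}.
\end{equation}

Our first application uses the possibility that $f$ changes sign in Theorem~\ref{T:main}.

\begin{theorem}\label{T:app}
Let $\gamma\ge0$, $0\le r<1$ and $1\le q\le\infty$, and let $a$ be positive and $q$-concave in $\Omega$. Let $u$ be a positive solution of \eqref{P} with $f=a(x)t^\gamma u^r$. Then, for every $\alpha\ge1/2$, $u$ is $\alpha$-parabolically $p$-concave with
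$$p=\frac{1-r}{2+1/q+\gamma/\alpha}.$$
For all $\gamma$, $r$, $q$ and $\alpha$ as above, there are $\Omega\subset\R^2$ and $a$ for which no larger exponent is possible.
\end{theorem}

The case $r=0$, $\alpha=1/2$, $\gamma\le1/2$ is stated in \cite[Theorem 5.1]{IS1}. The same exponent is obtained in \cite[Theorem 1.3]{GMS} when $\gamma/\alpha+1/q\le1$, $\alpha\le1$, $\inf a>0$ and $\Omega$ has the interior sphere property.

\begin{proof}
Put $d:=1/q$, $k:=\gamma/(1-r)$, $N:=(2+d)/(1-r)$ and $w:=t^{-k}u$. By the maximum principle, $m(t):=\max_{\overline\Omega\times[0,t]}u$ satisfies $m(t)\le Ct^{1+\gamma}m(t)^r$. Hence $w\le Ct^{1/(1-r)}$, and $w\in C(\overline D)$ is a positive solution of
$$\partial_tw=\Delta w+a(x)w^r-\frac kt\,w\quad\mbox{in }D,\qquad w=0\quad\mbox{on }\partial D.$$
For this equation and the exponents $(1/2,1/N)$ we have
$$g_\theta(x,\tau,v)=a(x)v^{1-d}-k\,\frac{v^3}{\tau^2}.$$
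The first term is concave by (c), and $v^3/\tau^2$ is convex. So (A) and (B) hold. By Theorem~\ref{T:main} and (a), $w(x,\tau^{1/\alpha})^{1/N}$ is concave for all $\alpha\ge1/2$. Since $u(x,\tau^{1/\alpha})=\tau^{k/\alpha}w(x,\tau^{1/\alpha})$ and $1/p=k/\alpha+N$, the first assertion follows from (c).

For the second, take $\Omega=\Sigma_{1/(2N)}$ and $a=x_1^d$. A positive solution exists by the usual method of sub- and supersolutions. Let $\epsilon>0$ and $B(x):=B_N(x_1+\epsilon,x_2)$. Since $N-2=d+Nr$, \eqref{bar} gives $B>0$ on $\overline\Omega$ and $-\Delta B\ge aB^r$. If $M:=\max_{\overline\Omega\times[0,T]}w/B$ exceeded $1$, then at a maximum point
$$0\le(\partial_t-\Delta)(w-MB)\le(M^r-M)aB^r<0.$$
So $w\le B$, and letting $\epsilon\to0$ we get $w\le x_1^N$. Thus $u((s,0),s^{1/\alpha})\le s^{1/p}$ for $0<s<1$. A positive concave function on $(0,1)$ cannot be $o(s)$ as $s\to0$, so no exponent larger than $p$ is possible.
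\end{proof}

The next proposition completes the proof of Theorem~\ref{T1}.

\begin{proposition}\label{P:range}
Let $\alpha\in(0,\infty)\setminus[1/2,1]$, $\Omega=\Sigma_{1/12}\times(1,3)$ and $f=x_3+t^\alpha$. Then {\rm(A)} holds with $p=1/3$, but the solution of \eqref{P} is not $\alpha$-parabolically $(1/3)$-concave.
\end{proposition}

\begin{proof}
Condition (A) holds since $g_\theta=x_3+\tau$. Write $\delta=1/12$, $\Sigma=\Sigma_\delta$, $J=(1,3)$ and
$$m_j:=\int_0^\infty r^jS_\Sigma(r)1\,dr,\qquad j=0,1,2.$$
These functions vanish on $\partial\Sigma$, and $-\Delta m_0=1$, $-\Delta m_1=m_0$, $-\Delta m_2=2m_1$. Comparing them in turn with $B_2$, $B_4$ and $2B_6$, we get $m_0\le x_1^2$, $m_1\le x_1^4$ and $m_2\le2x_1^6$. The polynomials
$$Q_0:=\frac{\delta^2x_1^2-x_2^2}{2(1-\delta^2)},\qquad Q_1:=Q_0\,\frac{\delta^2(5-\delta^2)x_1^2-(1-5\delta^2)x_2^2}{12(1-6\delta^2+\delta^4)}$$
vanish on the two long sides of $\Sigma$, and $-\Delta Q_0=1$, $-\Delta Q_1=Q_0$. Comparison with multiples of $B_6$ gives first $m_0=Q_0+O(x_1^6)$ and then $m_1=Q_1+O(x_1^6)$.

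By Duhamel's formula,
$$u(x,t)=\int_0^\infty[S_\Sigma(r)1](x_1,x_2)\ {\bf1}_{\{r<t\}}\,\big[S_J(r)f(\cdot,t-r)\big](x_3)\,dr.$$
For $(x_3,t)$ near $(2,1)$ we have, uniformly in $r>0$,
$${\bf1}_{\{r<t\}}\big[S_J(r)f(\cdot,t-r)\big](x_3)=f(x_3,t)-r\,\partial_tf(x_3,t)+O(r^2).$$
Indeed, $f$ is affine in $x_3$, and the influence of $\partial J$ is exponentially small as $r\to0$. Hence $u=fm_0-\partial_tf\,m_1+O(m_2)$. With $c_j:=Q_j(1,0)>0$, this gives
$$u(x_1,0,x_3,\tau^{1/\alpha})=c_0x_1^2(x_3+\tau)-\alpha c_1x_1^4\tau^{-\beta}+O(x_1^6).$$
Fix $\kappa\in\R$, and consider the segment
$$x_1=\epsilon s,\qquad x_2=0,\qquad\tau=1+\kappa(s-1),\qquad x_3=3s-\tau,$$
with $s$ in a small neighborhood of $1$. Along it, as $\epsilon\to0$,
$$u^{1/3}=(3c_0\epsilon^2)^{1/3}\Big[s-\frac{\alpha c_1}{9c_0}\,\epsilon^2s^2\tau^{-\beta}+O(\epsilon^4)\Big].$$
If $u$ were $\alpha$-parabolically $(1/3)$-concave, then $s^2\tau^{-\beta}$ would be convex in $s$, by (b). Its second derivative at $s=1$ is $2-4\beta\kappa+\beta(\beta+1)\kappa^2$. If $\alpha<1/2$, then $\beta>1$, and this is negative for $\kappa=2/(\beta+1)$. If $\alpha>1$, then $-1<\beta<0$, and it is negative for large $\kappa$.
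\end{proof}

\begin{remark}
This example satisfies {\rm(H1)} and {\rm(H3)}. It also satisfies {\rm(H2)} when $\alpha>1/3$, because comparison in a ball gives $u\ge C^{-1}\min\{t,\operatorname{dist}(x,\partial\Omega)^2\}$. So these hypotheses do not enlarge the range of $\alpha$ at either end.
\end{remark}

We turn to Theorem~\ref{T2}~(iii) and (iv). Elongated domains have been used to disprove quasi-concavity for other equations, see for example \cite{HNS}. Here we combine elongation with a logarithmic blow-up at a right-angled edge.

\begin{proposition}\label{P:box}
Let $0<d<2$. Let $u_L$ solve \eqref{Pf} with
$$\Omega=(0,1)^2\times(0,L),\qquad f=(x_1+x_3/L)^d.$$
\begin{itemize}
\item[{\rm(i)}] If $0<\alpha<d/2$, then $u_L$ is not $\alpha$-parabolically quasi-concave for large $L$.
\item[{\rm(ii)}] If $d>1$ and $0<t\le\infty$, then $u_L(\cdot,t)$ is not quasi-concave for large $L$.
\end{itemize}
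\end{proposition}

\begin{proof}
\emph{Step 1: the limit $L\to\infty$.} Write $S=S_{(0,1)}$ and $x'=(x_1,x_2)$. The heat kernel of a box is a product. So, by dominated convergence, for $0<y<1$ and $0<t\le\infty$,
$$u_L(x',Ly,t)\to U(x',y,t):=\int_0^t\big[S(r)(\cdot+y)^d\big](x_1)\,[S(r)1](x_2)\,dr.$$
For $0\le b<2$ let $A_b(s,r)$ be the Dirichlet heat flow in $(0,1)$ with initial value $s^b$, and put
$$U_b(x',t):=\int_0^tA_b(x_1,r)A_0(x_2,r)\,dr.$$
We have $|(s+y)^d-s^d-y^d|\le4(sy)^{d/2}$ for $s,y>0$. Indeed, if $y\le s$, then both $y^d$ and $(s+y)^d-s^d\le4s^{d-1}y$ lie in $[0,4(sy)^{d/2}]$. Therefore
\begin{equation}\label{split}
|U-U_d-y^dU_0|\le4y^{d/2}U_{d/2}.
\end{equation}

\emph{Step 2: behavior at the edge.} The Dirichlet heat flow in $(0,\infty)$ with initial value $s^b$ is $H_b(s,r)=r^{b/2}\Psi_b(s/\sqrt r)$, where $\Psi_b$ is smooth and odd and $\psi_b:=\Psi_b'(0)>0$. The polynomial $s^3+6sr$ is caloric, so the maximum principle gives
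$$0\le H_b-A_b\le C(s^3+6sr),\qquad0<s<1,\quad0<r\le1.$$
Fix $\xi\in(0,\infty)^2$, and let $\epsilon\to0$. It follows that
$$\frac{A_b(\epsilon\xi_i,r)}{\epsilon\xi_i}=\psi_br^{(b-1)/2}\Big(1+O\Big(\frac{\epsilon^2}r\Big)\Big)+O(r),\qquad\epsilon^2\le r\le1.$$
In addition, $A_b(\epsilon\xi_i,r)\le C\epsilon^b$ for $r\le\epsilon^2$, and $A_b(\epsilon\xi_i,r)\le C\epsilon e^{-r}$ for $r\ge1$. Integrating in $r$, we obtain for each $0<t\le\infty$
$$\epsilon^{-2}U_0(\epsilon\xi,t)=\xi_1\xi_2\,\psi_0^2\log\epsilon^{-2}+O(1),\qquad\epsilon^{-2}U_b(\epsilon\xi,t)\to\xi_1\xi_2\,c_b(t)\quad(b>0).$$
Here
$$c_b(t):=\int_0^t\partial_sA_b(0,r)\,\partial_sA_0(0,r)\,dr\in(0,\infty),\qquad\lim_{t\to0}t^{-b/2}c_b(t)=\frac{2\psi_b\psi_0}b.$$
Take $y=\eta\,(\psi_0^2\log\epsilon^{-2})^{-1/d}$ with $\eta>0$. By \eqref{split},
$$\epsilon^{-2}U(\epsilon\xi,y,t)\to\Phi(\xi,\eta,t):=\xi_1\xi_2\big(c_d(t)+\eta^d\big).$$

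\emph{Step 3: conclusion.} All the changes of the space variables above are linear. By (b), if one of the two quasi-concavity properties holds along a sequence $L\to\infty$, then $\Phi$ has the same property for $(\xi,\eta)\in(0,\infty)^3$.

In case (i), take $\xi=(1,1)$, replace $(\eta,t)$ by $(\lambda\eta,\lambda^2t)$, divide by $\lambda^d$ and let $\lambda\to0$. After a linear change of $\tau$, we find that $\tau^m+\eta^d$ is quasi-concave in $(0,\infty)^2$, where $m=d/(2\alpha)>1$. Hence $\tau\mapsto(1-\tau^m)^{1/d}$ is convex on $[0,1)$. In case (ii), take $\xi_2=1$. The set $\{\Phi\ge1\}$ is convex, so $\eta\mapsto(c_d(t)+\eta^d)^{-1}$ is convex on $[0,\infty)$. In both cases we have found a strictly decreasing convex function whose derivative vanishes at the left endpoint. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}~(iii) and (iv)]
The source in Proposition~\ref{P:box} is $(1/d)$-concave. For (iii) take $d=1/q$. For (iv) take $1<d<\min\{2,1/q\}$, so that the source is $q$-concave by (a).
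\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Sufficiency follows from Theorem~\ref{T2}~(i), (ii) and (a). For concave sources, $\alpha\ge1/2$ is necessary by Theorem~\ref{T2}~(iii) with $q=1$. Then $p\le1/3$ is necessary by Theorem~\ref{T:app} with $\gamma=r=0$. For constant sources and $\alpha\ge1/2$, the same theorem gives $p\le1/2$. Finally, $u(x,\tau^{1/\alpha})^p\le C\tau^{p/\alpha}$, so this positive function cannot be concave in $\tau$ if $p>\alpha$.
\end{proof}

\end{document}
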